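\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\dF}{\frac{\delta F}{\delta p}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\par\smallskip\noindent{\rm(#1).}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Exponential Convergence\\ for the Mean Field Schr\"odinger Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

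\begin{document}
\maketitle

\begin{abstract}
Claisse, Conforti, Ren and Wang proved that the mean field Schr\"odinger dynamics converges exponentially fast to the minimizer of a convex mean field functional regularized by Fisher information. We give a short, self-contained proof of this theorem, including the construction of the dynamics. Their analysis of a Hamilton--Jacobi--Bellman equation is replaced by a single one-sided bound on the Hessian of the log-density, which is read off the Feynman--Kac formula. Under this bound, the energy variance of a positive wave function controls its excess energy above the ground state. The rate depends only on the dimension, the temperature and the constants in the assumptions.
\end{abstract}

\section{Introduction}

The mean field optimization problem
\[
\inf_{p\in\cP}F(p),\qquad\text{with $F$ convex on a set $\cP$ of probability measures,}
\]
describes the training of a two-layer neural network with many neurons \cite{CB18,HRSS21}. If the entropy is added to $F$, the minimizer can be approached at an exponential rate by the mean field Langevin dynamics \cite{NWS22,Chizat22}. Claisse, Conforti, Ren and Wang \cite{CCRW} add the Fisher information instead. They consider the free energy $\fF^\sigma(p)=F(p)+\sigma^2\int|\nabla\sqrt p|^2$ and the mean field Schr\"odinger (MFS) dynamics, which for $\psi_t=\sqrt{p_t}$ reads
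\[
2\partial_t\psi_t=-(\cH_t-\lambda_t)\psi_t,\qquad
\cH_t=-\sigma^2\Delta+\dF(p_t,\cdot),\qquad
\lambda_t=\langle\psi_t,\cH_t\psi_t\rangle .
\]
Their main result \cite[Theorem 2.11]{CCRW} is that $\fF^\sigma(p_t)$ tends to its minimum exponentially fast.

The original proof rests on a decomposition of $-\log p_t$ into a strongly convex part and a Lipschitz part, with Hessians bounded uniformly in time. This decomposition is obtained from a Hamilton--Jacobi--Bellman (HJB) equation by forward-backward SDEs, stochastic control and reflection coupling. It gives uniform Gaussian bounds, then convergence without a rate by a LaSalle-type argument. That convergence theorem is in turn used to prove a Poincar\'e inequality for the ground state of $\cH_t$, from which the rate follows.

In this paper we prove the theorem without these intermediate results. As in \cite{CCRW}, the aim is the chain
\begin{equation}\label{eq:chain}
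\fF^\sigma(p_t)-\min\fF^\sigma\;\le\;\lambda_t-\inf\operatorname{spec}\cH_t\;\le\;C\,\|(\cH_t-\lambda_t)\psi_t\|^2\;=\;-C\,\frac{d}{dt}\fF^\sigma(p_t).
\end{equation}
The first inequality is the convexity of $F$, and the equality is the dissipation of energy. Our observation is that the middle inequality needs only a lower bound on $\nabla^2\log\psi_t$. Such a bound is easy to propagate, because the Feynman--Kac formula is an average and averages of log-convex functions are log-convex. Given the bound, the virial identity settles the case where $\|(\cH_t-\lambda_t)\psi_t\|$ is large. In the other case it confines half of the mass to a fixed ball, where the classical Harnack and Poincar\'e inequalities finish the proof.

We recover the exponential convergence theorem in full, together with well-posedness and uniform convergence of the MFS dynamics. The other results of \cite{CCRW} (the decomposition itself, the variant with an additional entropy term, and the minimizing movement scheme) are neither used nor reproved.

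\paragraph{Related works.}
The closest work is \cite{CCRW}, which contains the only previous proof that we know. We owe to it the outline \eqref{eq:chain}, the use of the Feynman--Kac formula for $\sqrt{p_t}$, and the bound on the relative Fisher information. The last Cauchy--Schwarz step in the proof of Theorem \ref{thm:ineq} is a variant of \cite[Theorem 4.9]{CCRW}. Comparing with the minimizer of the linearized problem goes back to \cite{NWS22,Chizat22}. Combining a Poincar\'e inequality on a ball with confinement outside it is the method of \cite{BBCG08}. Proving semiconcavity by shifting paths is a standard device in stochastic control \cite{FS06}. Log-Hessian bounds for Feynman--Kac semigroups are studied in \cite{GLMRS}, and finer two-sided bounds for HJB equations in \cite{CCE25}.

Normalized gradient flows are also a common tool for computing Gross--Pitaevskii ground states \cite{BD04}. Their convergence is analyzed in \cite{FJ18} near the ground state, and in \cite{HP20,CDWZ25} for nonnegative data. A local exponential rate for general energies in finite dimension is given in \cite{SWC26}. We use none of these results.

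\medskip
Section \ref{sec:main} states the assumptions and the theorems. Section \ref{sec:dyn} constructs the dynamics and proves the one-sided bound. Section \ref{sec:conv} establishes \eqref{eq:chain}.

\paragraph{Notations.}
(i) We set $Q=(0,\infty)\times\R^d$ and $\bar Q=[0,\infty)\times\R^d$. A function $f$ is in $C^n(Q)$ if $\partial_t^k\nabla^mf$ is continuous on $Q$ for $2k+m\le n$.
(ii) $\cP_2$ is the set of probability measures on $\R^d$ with finite second moment. We identify a measure with its density. The Wasserstein distance $\cW_1$ satisfies $\cW_1(p,q)\le\int|x|\,|p-q|$.
(iii) $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^d)$, and matrices carry the operator norm. The Hilbert space $\Sigma:=\{f\in H^1:|x|f\in L^2\}$ embeds compactly in $L^2$.

\section{Main Results}\label{sec:main}

\subsection{Free Energy and Assumptions}

Fix $\sigma>0$. On $\cP_H:=\{p\in\cP_2:\sqrt p\in H^1\}$ define
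\[
\fF^\sigma(p):=F(p)+\sigma^2I(p),\qquad I(p):=\int|\nabla\sqrt p|^2 .
\]

\begin{assum}\label{as:F}
The function $F:\cP_2\to\R$ is convex and has a linear derivative:
\begin{equation}\label{eq:der}
F(q)-F(p)=\int_0^1\!\!\int\dF\big(p+s(q-p),x\big)\,(q-p)(dx)\,ds,\qquad p,q\in\cP_2 .
\end{equation}
Moreover $\dF(p,x)=g(x)+G(p,x)$, where $g$ and $G(p,\cdot)$ are $C^2$ and, for some $\ul\kappa,\ol\kappa,L_G>0$,
\[
\ul\kappa I_d\le\nabla^2g\le\ol\kappa I_d,\qquad|\nabla G|\le L_G,\qquad
|\nabla G(p,x)-\nabla G(q,y)|\le L_G\big(|x-y|+\cW_1(p,q)\big).
\]
\end{assum}

\begin{assum}\label{as:p0}
The initial density is $p_0=e^{-u_0}$ with $u_0=v_0+w_0$. Here $v_0$ is strongly convex, $\nabla v_0$ is $\ol\eta_0$-Lipschitz, and $w_0$ and $\nabla w_0$ are $L_0$-Lipschitz.
\end{assum}

Both assumptions are in force throughout. They are those of \cite{CCRW}, without a coercivity condition and continuity conditions that we do not need. We fix any number
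\begin{equation}\label{eq:K}
K\ge\max\big\{1,\ \sigma^2/\ul\kappa,\ (\ol\kappa+L_G)/\sigma^2,\ \ol\eta_0+L_0\big\}.
\end{equation}

\subsection{The Dynamics and Its Convergence}

The MFS dynamics is the equation
\begin{equation}\label{eq:mfs}
\partial_tp_t=-\Big(\dF(p_t,\cdot)-\frac{\sigma^2}2\Delta\log p_t-\frac{\sigma^2}4|\nabla\log p_t|^2-\lambda_t\Big)p_t .
\end{equation}
A \emph{solution} is a positive function $p\in C^2(Q)\cap C(\bar Q)$ such that $p_t\in\cP_2$ for every $t$ and \eqref{eq:mfs} holds for some real numbers $\lambda_t$.

\begin{thm}\label{thm:wp}
There is exactly one solution starting from $p_0$, and it belongs to $C^3(Q)$. The function $\psi_t=\sqrt{p_t}$ and its first two space derivatives decay faster than any power of $|x|$, uniformly on bounded time intervals. Moreover,
\begin{equation}\label{eq:semi}
\nabla^2\log\psi_t\ge-KI_d\qquad\text{for all }t>0 .
\end{equation}
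\end{thm}

The proof is in Section \ref{sec:pfwp}. The next statement is the main theorem, proved in Section \ref{sec:pfmain}.

\begin{thm}\label{thm:main}
The free energy $\fF^\sigma$ has a unique minimizer $p^*$ in $\cP_H$. It is a stationary solution of \eqref{eq:mfs}, and $p_t\to p^*$ uniformly on $\R^d$. There is a constant $c=c(K,d,\sigma)>0$ such that, for all $t\ge0$,
\begin{equation}\label{eq:main}
\frac{\sigma^2}4I(p_t|p^*)\le\fF^\sigma(p_t)-\fF^\sigma(p^*)\le e^{-ct}\big(\fF^\sigma(p_0)-\fF^\sigma(p^*)\big),
\end{equation}
where $I(p|p^*):=\int|\nabla\log(p/p^*)|^2p$.
\end{thm}

\begin{rem}
In \cite{CCRW} the rate is written $c(\ul\eta,\ol\eta,L,d,\sigma)$. There $\ul\eta,\ol\eta,L$ are constants such that $-\log p_t=v_t+w_t$ with $\ul\eta I_d\le\nabla^2v_t\le\ol\eta I_d$ and $|\nabla w_t|,|\nabla^2w_t|\le L$. The values produced by the proofs of \cite[Propositions 3.5 and 3.6]{CCRW} satisfy
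\[
\ul\eta\le\frac{\sqrt{\ul\kappa}}\sigma,\qquad
\ol\eta\ge\ol\eta_0+\frac{2\ol\kappa}{\sigma^2\ul\eta},\qquad
L\ge L_0+\frac{2L_G}{\sigma^2\ul\eta},
\]
and any valid triple can be relaxed so as to satisfy these inequalities. We may then take $K=1+\ul\eta^{-2}+(1+\ul\eta)(\ol\eta+L)$, so our rate has the announced form. In particular it does not change when $p_0$ is translated. The original argument does not give this uniformity, since its rate involves a lower bound on the overlap of $\psi_t$ with the ground state of $\cH_t$.
\end{rem}

\section{Construction of the Dynamics}\label{sec:dyn}

Dividing $F$ by $\sigma^2$ and taking $\sigma^2t$ as the time variable, we may assume that $\sigma=1$, and we write $\fF:=\fF^1$. After a translation we may also assume that $\nabla g(0)=0$. Both operations preserve \eqref{eq:K}. From now on, $C$ denotes positive constants that depend only on $K$ and $d$.

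Let $\cV$ be the set of potentials $V\in C^2(\R^d)$ such that
\begin{equation}\label{eq:V}
V(0)=0,\qquad|\nabla^2V|\le K,\qquad x\cdot\nabla V(x)\ge K^{-1}|x|^2-K|x| .
\end{equation}
The last condition forces $|\nabla V(0)|\le K$. Integrating along rays, we get
\begin{equation}\label{eq:growth}
|\nabla V(x)|\le K(1+|x|),\qquad C^{-1}|x|^2-C\le V(x)\le C(1+|x|^2).
\end{equation}
By Assumption \ref{as:F},
\begin{equation}\label{eq:Vp}
V_p:=\dF(p,\cdot)-\dF(p,0)\in\cV,\qquad\|\nabla V_p-\nabla V_q\|_\infty\le K\,\cW_1(p,q).
\end{equation}
After absorbing $\dF(p_t,0)$ into $\lambda_t$, equation \eqref{eq:mfs} becomes
\begin{equation}\label{eq:psi}
2\partial_t\psi_t=\Delta\psi_t-(V_{p_t}-\lambda_t)\psi_t,\qquad\psi_t=\sqrt{p_t}.
\end{equation}

\subsection{Feynman--Kac Formula}

Let $(V_t)_{t>0}$ be a family in $\cV$ such that $V_t(x)$ is continuous on $Q$. By the Hessian bound, $\nabla V_t(x)$ is continuous as well. With $W$ a standard Brownian motion, set
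\begin{equation}\label{eq:FK}
\phi_t(x):=\E\big[e^{-S_t(x)/2}\big],\qquad S_t(x):=\int_0^tV_{t-s}(x+W_s)\,ds+u_0(x+W_t).
\end{equation}

\begin{lem}\label{lem:FK}
The function $\phi$ is in $C^3(Q)$ and solves $2\partial_t\phi_t=\Delta\phi_t-V_t\phi_t$. Both $\phi$ and $\nabla\phi$ are continuous on $\bar Q$, and $\phi_0=\sqrt{p_0}$. For all $T,n>0$ there is a constant $C_T=C(T,n,K,d,p_0)$ such that, for $0<t\le T$,
\begin{equation}\label{eq:decay}
\phi_t(x)\ge e^{-C_T(1+|x|^2)},\qquad\big(\phi_t+|\nabla\phi_t|+|\nabla^2\phi_t|\big)(x)\le C_T(1+|x|)^{-n}.
\end{equation}
If $\tilde\phi$ is defined from a second family $(\tilde V_t)$, then
\begin{equation}\label{eq:stab}
|\phi_t-\tilde\phi_t|(x)\le C_T(1+|x|)^{-n}\int_0^t\|\nabla V_s-\nabla\tilde V_s\|_\infty\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $W^*=\max_{s\le T}|W_s|$ and $R=1+|x|+W^*$. By \eqref{eq:V}, \eqref{eq:growth} and Assumption \ref{as:p0},
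\[
C_T^{-1}|x+W_t|^2-C_T\le S_t\le C_TR^2,\qquad|\nabla S_t|\le C_TR,\qquad|\nabla^2S_t|\le C_T\ \text{ a.e.}
\]
Jensen's inequality gives the lower bound in \eqref{eq:decay}. Since $1+|x|\le R\le(1+|x+W_t|)(1+2W^*)$, we have
\[
R^2e^{-S_t/2}\le C_T(1+|x|)^{-n}(1+W^*)^{n+2},
\]
and the right side is integrable. Up to a constant, the left side bounds $e^{-S_t/2}$ and its first two weak derivatives. This gives the upper bound in \eqref{eq:decay} and the continuity of $\phi$ and $\nabla\phi$. It also gives \eqref{eq:stab}, because $|S_t-\tilde S_t|\le R\int_0^t\|\nabla V_s-\nabla\tilde V_s\|_\infty ds$.

The Markov property yields Duhamel's formula
\[
\phi_t=e^{t\Delta/2}\phi_0-\frac12\int_0^te^{(t-s)\Delta/2}(V_s\phi_s)\,ds .
\]
Recall that if $f$ is continuous and bounded on $(0,T]\times\R^d$, and Lipschitz in $x$ uniformly in $t$, then $y_t=\int_0^te^{(t-s)\Delta/2}f_s\,ds$ is a classical solution of $\partial_ty=\frac12\Delta y+f$ \cite[Chapter 1]{Fri64}. By \eqref{eq:decay} this applies to $f=V\phi$ and to $f=\nabla(V\phi)$. Hence $\phi\in C^3(Q)$ and the equation holds.
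\end{proof}

The following lemma is the only estimate on \eqref{eq:FK} that has to be uniform in time.

\begin{lem}\label{lem:semi}
For all $t>0$ we have $\nabla^2\log\phi_t\ge-KI_d$.
\end{lem}

\begin{proof}
Write $x+W_s=e^{-s}x+\big(W_s+(1-e^{-s})x\big)$ and remove the drift $(1-e^{-s})x$ by the Cameron--Martin formula. This gives $\phi_t(x)=\E[e^{-A(x)}]$ with
\[
A(x)=\frac12\int_0^tV_{t-s}(e^{-s}x+W_s)\,ds+\frac12u_0(e^{-t}x+W_t)-x\cdot\!\int_0^te^{-s}dW_s+\frac{|x|^2}2\int_0^te^{-2s}ds .
\]
For each path, in the sense of distributions,
\[
\nabla^2A\le\Big[\Big(\frac K2+1\Big)\frac{1-e^{-2t}}2+\frac K2e^{-2t}\Big]I_d\le KI_d .
\]
Thus $e^{K|x|^2/2-A(x)}$ is log-convex in $x$. By H\"older's inequality, so is its expectation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}\label{sec:pfwp}

\begin{proof}
\step{i} \emph{Existence.} Given a $\cW_1$-continuous curve $(m_t)_{t\le T}$ in $\cP_2$, define $\phi$ from $V_t=V_{m_t}$ and put $\Phi(m)_t:=\phi_t^2/\|\phi_t\|^2$. By Lemma \ref{lem:FK}, the curve $\Phi(m)$ is $\cW_1$-continuous and its second moments are at most some $M_T$ independent of $m$. Curves with these two properties form a complete space for $\sup_{t\le T}\cW_1$. By \eqref{eq:decay}, \eqref{eq:stab} and \eqref{eq:Vp},
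\[
\cW_1\big(\Phi(m)_t,\Phi(\tilde m)_t\big)\le C_T\int_0^t\cW_1(m_s,\tilde m_s)\,ds .
\]
So some iterate of $\Phi$ is a contraction, and $\Phi$ has a unique fixed point $p$. As $T$ is arbitrary, $p$ is defined for all times. The function $\psi_t=\phi_t/\|\phi_t\|$ solves \eqref{eq:psi} with $\lambda_t=\langle\psi_t,(-\Delta+V_{p_t})\psi_t\rangle$. Lemmas \ref{lem:FK} and \ref{lem:semi} give the stated properties.

\step{ii} \emph{Uniqueness.} Let $p=\psi^2$ be any solution and let $V_t=V_{p_t}$. By \eqref{eq:psi}, $V_t(x)-\lambda_t$ is continuous on $Q$. Since $V_t(0)=0$, both $\lambda$ and $V$ are continuous for $t>0$. Define $\phi$ by \eqref{eq:FK} and fix $s>0$. For $t\ge s$, the function $z_t:=e^{-\frac12\int_s^t\lambda}\psi_t-\phi_t$ solves $2\partial_tz=\Delta z-Vz$ and is bounded in $L^2$ on bounded time intervals. For $\zeta\in C_c^\infty(\R^d)$,
\[
\frac d{dt}\|\zeta z_t\|^2=\|z_t\nabla\zeta\|^2-\|\nabla(\zeta z_t)\|^2-\int V_t\zeta^2z_t^2\le\|z_t\nabla\zeta\|^2+C\|\zeta z_t\|^2 .
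\]
Applying Gr\"onwall's lemma and letting $\zeta\uparrow1$ with $\|\nabla\zeta\|_\infty\to0$, we get $\|z_t\|\le e^{Ct}\|\psi_s-\phi_s\|$. As $s\to0$, the unit vectors $\psi_s$ converge pointwise to the unit vector $\psi_0$, hence in $L^2$. Also $\phi_s\to\psi_0$ in $L^2$. Therefore $\phi_t$ is a multiple of $\psi_t$, and $p$ is the fixed point of Step (i).
\end{proof}

\section{Convergence to the Minimizer}\label{sec:conv}

For $V\in\cV$, let $\cH_V=-\Delta+V$, with quadratic form $\cE_V(f)=\int(|\nabla f|^2+Vf^2)$ on $\Sigma$. We write $\cH_p$ and $\cE_p$ when $V=V_p$. Since $V$ is confining, $\cE_V$ attains its minimum $E$ on $\{\|f\|=1\}$ at a positive function $\hat\psi$, the ground state \cite[Theorem XIII.47]{RS78}. It solves $\cH_V\hat\psi=E\hat\psi$, and it is $C^2$ by elliptic regularity. We have the usual identity
\begin{equation}\label{eq:gs}
\cE_V(f)-E\|f\|^2=\int\big|\nabla(f/\hat\psi)\big|^2\hat\psi^2,\qquad f\in\Sigma,
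\end{equation}
which follows by integration by parts for $f\in C_c^\infty$ and then by density. Using \eqref{eq:growth} and a Gaussian test function, we find
\begin{equation}\label{eq:gsb}
|E|\le C,\qquad\int|x|^2\hat\psi^2\le C .
\end{equation}

\subsection{First Order Condition}

\begin{lem}
For $p,q\in\cP_H$,
\begin{equation}\label{eq:taylor}
0\le\fF(q)-\fF(p)-\big(\cE_p(\sqrt q)-\cE_p(\sqrt p)\big)\le K\,\cW_1(p,q)^2 .
\end{equation}
\end{lem}

\begin{proof}
The middle term equals $F(q)-F(p)-\int V_p\,d(q-p)$. By \eqref{eq:der}, \eqref{eq:Vp} and Kantorovich duality, its absolute value is at most $K\cW_1(p,q)^2$. In particular, $\int V_p\,d(q-p)$ is the right derivative at $0$ of the convex function $s\mapsto F(p+s(q-p))$, which gives the lower bound.
\end{proof}

\begin{prop}\label{prop:min}
The function $\fF$ has a unique minimizer $p^*\in\cP_H$, and $\psi^*=\sqrt{p^*}$ is the ground state of $\cH_{p^*}$. For all $q\in\cP_H$,
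\begin{equation}\label{eq:fisher}
\int\big|\nabla(\sqrt q/\psi^*)\big|^2p^*\le\fF(q)-\fF(p^*).
\end{equation}
Every minimizing sequence $(q_n)$ satisfies $\sqrt{q_n}\to\psi^*$ in $L^2$.
\end{prop}

\begin{proof}
Let $(q_n)$ be a minimizing sequence. The lower bound in \eqref{eq:taylor}, for one fixed $p$, shows that $\sqrt{q_n}$ is bounded in $\Sigma$. A subsequence converges weakly in $\Sigma$ and strongly in $L^2$ to some $\psi^*\ge0$ with $\|\psi^*\|=1$. Put $p^*=(\psi^*)^2$. The same lower bound with $p=p^*$, together with the weak lower semicontinuity of $\cE_{p^*}$, shows that $p^*$ is a minimizer.

Let $\hat\psi$ and $E$ be the ground state and ground energy of $\cH_{p^*}$, and let $\mu=\cE_{p^*}(\psi^*)-E\ge0$. For small $\varepsilon>0$, set $f_\varepsilon=\psi^*+\varepsilon\hat\psi$ and $q^\varepsilon=f_\varepsilon^2/\|f_\varepsilon\|^2$. Then $\cW_1(q^\varepsilon,p^*)=O(\varepsilon)$, and \eqref{eq:gs} gives $\cE_{p^*}(\sqrt{q^\varepsilon})-E=\mu/\|f_\varepsilon\|^2$. By the upper bound in \eqref{eq:taylor},
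\[
0\le\fF(q^\varepsilon)-\fF(p^*)\le-2\varepsilon\mu\langle\psi^*,\hat\psi\rangle+O(\varepsilon^2).
\]
Since $\langle\psi^*,\hat\psi\rangle>0$, we get $\mu=0$, and so $\psi^*=\hat\psi$ by \eqref{eq:gs}. Now \eqref{eq:fisher} follows from \eqref{eq:taylor} and \eqref{eq:gs}. It implies that the minimizer is unique, so the whole sequence converges.
\end{proof}

\subsection{Energy Identity}

\begin{prop}\label{prop:diss}
The function $t\mapsto\fF(p_t)$ is continuous on $[0,\infty)$. For $t>0$,
\[
\frac d{dt}\fF(p_t)=-\|r_t\|^2,\qquad\text{where }r_t:=(\cH_{p_t}-\lambda_t)\psi_t\text{ and }\lambda_t=\cE_{p_t}(\psi_t).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:FK}, $t\mapsto\psi_t$ is continuous in $\Sigma$ on $[0,\infty)$, so continuity follows from \eqref{eq:taylor}. The derivative $\partial_t\psi_t=-r_t/2$ decays rapidly in $x$, uniformly on bounded time intervals. Hence $\cW_1(p_s,p_t)=O(|s-t|)$, and \eqref{eq:taylor} gives
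\[
\fF(p_s)-\fF(p_t)=\big\langle\psi_s-\psi_t,\cH_{p_t}(\psi_s+\psi_t)\big\rangle+O(|s-t|^2).
\]
Divide by $s-t$ and let $s\to t$. By dominated convergence the limit is $-\langle r_t,\cH_{p_t}\psi_t\rangle$. This equals $-\|r_t\|^2$ because $\langle r_t,\psi_t\rangle=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

It remains to prove the middle inequality in \eqref{eq:chain}. It concerns a single linear operator and a single function.

\begin{thm}\label{thm:ineq}
Let $V\in\cV$, and let $E$ be the ground energy of $\cH_V$. Let $\psi\in C^2(\R^d)$ be positive and rapidly decaying together with its first two derivatives. Assume that $\|\psi\|=1$ and $\nabla^2\log\psi\ge-KI_d$, and put $\lambda=\cE_V(\psi)$. Then $\psi+|\nabla\psi|\le C$ on $\R^d$, and
\begin{equation}\label{eq:ineq}
\lambda-E\le C\,\|(\cH_V-\lambda)\psi\|^2 .
\end{equation}
\end{thm}

\begin{proof}
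Write $\mu=\lambda-E$, $r=(\cH_V-\lambda)\psi$ and $M=\int|x|^2\psi^2$.

\step{i} \emph{Consequences of the Hessian bound.} Fix $x$ and let $b=\nabla\log\psi(x)$. Then $\psi(x+y)\ge\psi(x)e^{b\cdot y-K|y|^2/2}$ for all $y$. Squaring and integrating in $y$ gives
\[
1\ge(\pi/K)^{d/2}\,\psi(x)^2e^{|b|^2/K}.
\]
Hence $\psi(x)$ and $|\nabla\psi(x)|=|b|\psi(x)$ are at most $C$. Next, the trace of the Hessian bound reads $|\nabla\psi|^2\le\psi\Delta\psi+dK\psi^2$. Integrating this against $1$ and against $|x|^2$, we obtain
\begin{equation}\label{eq:kin}
2\int|\nabla\psi|^2\le dK,\qquad2\int|x|^2|\nabla\psi|^2\le d+dKM .
\end{equation}

\step{ii} \emph{Large variance.} Integration by parts, with $\int(V-\lambda)\psi^2=-\|\nabla\psi\|^2$, gives the virial identity
\[
\int(x\cdot\nabla V)\,\psi^2=2\|\nabla\psi\|^2-2\langle r,x\cdot\nabla\psi\rangle .
\]
By \eqref{eq:V} and \eqref{eq:kin}, it follows that $K^{-1}M-K\sqrt M\le C+C\|r\|\sqrt{1+M}$. Young's inequality gives $M\le C(1+\|r\|^2)$. By \eqref{eq:growth}, \eqref{eq:gsb} and \eqref{eq:kin},
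\[
\mu\le C(1+M)\le C(1+\|r\|^2).
\]
This proves \eqref{eq:ineq} when $\|r\|\ge1$.

\step{iii} \emph{Small variance.} Suppose that $\|r\|\le1$, so that $M\le C$. Let $\hat\psi$ be the ground state. By \eqref{eq:growth} and \eqref{eq:gsb}, there is a ball $B$ centered at $0$, depending only on $K$ and $d$, such that
\[
\int_B\psi^2\ge\frac12,\qquad\int_B\hat\psi^2\ge\frac12,\qquad V\ge E+1\ \text{ outside }B .
\]
Harnack's inequality \cite[Corollary 8.21]{GT01} states that a positive solution of $\Delta\hat\psi=(V-E)\hat\psi$ satisfies $\sup_B\hat\psi\le C'\inf_B\hat\psi$, where $C'$ depends only on $d$, $B$ and a bound for $|V-E|$ on $2B$. Hence $C^{-1}\le\hat\psi\le C$ on $B$. Since $\psi\le C$, we also have $\int_B\psi\ge C^{-1}$. Therefore
\begin{equation}\label{eq:overlap}
a:=\frac1{|B|}\int_B\frac\psi{\hat\psi}\ge C^{-1},\qquad\langle\psi,\hat\psi\rangle\ge C^{-1}.
\end{equation}
Let $f=\psi-a\hat\psi$. By \eqref{eq:gs},
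\[
\mu=\int\big|\nabla(f/\hat\psi)\big|^2\hat\psi^2=\int\big(|\nabla f|^2+(V-E)f^2\big).
\]
As $f/\hat\psi$ has mean zero on $B$, the first expression and the Poincar\'e inequality on $B$ give $\int_Bf^2\le C\mu$. The second expression gives $\int_{B^c}f^2\le\mu+C\int_Bf^2$. Thus $\|f\|^2\le C\mu$. Finally, $\langle r,\psi\rangle=0$ and $\langle r,\hat\psi\rangle=-\mu\langle\psi,\hat\psi\rangle$, so
\[
a\,\langle\psi,\hat\psi\rangle\,\mu=\langle r,f\rangle\le C\|r\|\sqrt\mu .
\]
Together with \eqref{eq:overlap}, this is \eqref{eq:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:min} provides the unique minimizer $p^*$. It is stationary because $\psi^*$ is an eigenfunction of $\cH_{p^*}$. The first inequality in \eqref{eq:main} is \eqref{eq:fisher} with $q=p_t$.

Let $t>0$, and let $E_t$ be the ground energy of $\cH_{p_t}$. By Theorem \ref{thm:wp}, we may apply Theorem \ref{thm:ineq} to $V_{p_t}$ and $\psi_t$. Using \eqref{eq:taylor} and Proposition \ref{prop:diss} as well, we get
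\[
\fF(p_t)-\fF(p^*)\le\cE_{p_t}(\psi_t)-\cE_{p_t}(\psi^*)\le\lambda_t-E_t\le C\|r_t\|^2=-C\frac d{dt}\fF(p_t).
\]
Gr\"onwall's lemma gives the second inequality in \eqref{eq:main}, with $c=\sigma^2/C$ in the original time scale.

In particular, $(p_{t_n})$ is a minimizing sequence whenever $t_n\to\infty$, so $\psi_t\to\psi^*$ in $L^2$ by Proposition \ref{prop:min}. By Theorem \ref{thm:ineq} the functions $\psi_t$ are uniformly bounded and uniformly Lipschitz. The convergence is therefore uniform on $\R^d$, and so is that of $p_t=\psi_t^2$.
\end{proof}

\end{document}
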